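\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumption}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Obs}{\operatorname{Obs}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1 -- #2.}}

\title[Observability with a bounded potential in the plane]{Observability of the Schr\"odinger equation with a bounded non-periodic potential in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schr\"odinger equation in $\R^2$ with a bounded real potential that need not be periodic or decaying. If the potential is uniformly continuous, or satisfies an averaged continuity condition covering periodic and alloy-type potentials, then every relatively dense family of discs of fixed radius observes the equation in every time. For general bounded potentials this is false. We prove that a periodic open set observes the equation for all bounded potentials if and only if its complement does not contain two crossing strips. The same condition decides whether the observation cost on $\T^2$ can be bounded in terms of $\|V\|_\infty$. Our construction also shows that the hypothesis $V\in L^2(\T^2)$ in the theorem of Bourgain, Burq and Zworski is optimal in the Sobolev scale.
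\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this article is the equation
\begin{equation}\label{eq:S}
i\partial_t u=H_Vu,\qquad H_V=-\Delta+V(x),\qquad t\in\R,\ x\in\R^2,
\end{equation}
where $V$ is bounded and real-valued. Given a measurable set $\omega$ and a time $T>0$, we ask whether some constant $C$ satisfies
\begin{equation}\tag*{$\Obs(\omega,T)$}
\|u_0\|_{L^2}^2\le C\int_0^T\|e^{-itH_V}u_0\|_{L^2(\omega)}^2\,dt\qquad\text{for all }u_0\in L^2 .
\end{equation}
If so, we say that $\omega$ observes \eqref{eq:S} in time $T$ with cost $C$. By duality, this is equivalent to exact controllability from $\omega$. We use the same vocabulary on the torus $\T^2=\R^2/2\pi\Z^2$.

On a compact manifold, Lebeau \cite{Leb} proved observability under the geometric control condition, which requires every geodesic to enter $\omega$. On $\T^2$ much less is needed. For $V=0$, every non-empty open set observes the equation, by work of Haraux \cite{Har} and Jaffard \cite{Jaf}. This was extended to smooth potentials by Burq and Zworski \cite{BZ12}, to Riemann integrable potentials in every dimension by Anantharaman and Maci\`a \cite{AM}, and to all $V\in L^2(\T^2)$ by Bourgain, Burq and Zworski \cite{BBZ}. Measurable observation sets are treated in \cite{BZ19,BZhu}. The proofs for rough potentials approximate $V$ by smooth functions, and they give no bound on the cost in terms of the size of $V$.

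In the Euclidean space, a set observing the free equation must be thick, that is, it must occupy a fixed proportion of every large ball \cite{HWW,MPS}. On the line this is sufficient, and Su, Sun and Yuan \cite{SSY} showed that it remains so in every time with a bounded continuous potential. In higher dimension, Wunsch \cite{Wun} and T\"aufer \cite{Tau} treated periodic open sets for $V=0$. Le Balc'h and Martin \cite{LBM} treated periodic measurable sets in the plane with a periodic bounded potential. These works reduce the problem to the torus. Beyond the periodic setting, Le Balc'h and Yu \cite{LBY} considered sets that become dense on finer and finer scales at infinity. Green and Kleinhenz \cite{GK} proved observability of the free equation under a ``comb'' variant of geometric control, and asked whether every thick uniformly continuous weight observes it \cite[Question~1]{GK}. For confining potentials, Prouff \cite{Pro} obtained an almost necessary and sufficient condition in terms of the Hamiltonian flow.

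\subsection*{Motivations, assumptions and notation}

To our knowledge, when geometric control fails, it was not known whether a non-periodic potential of arbitrary size can be added in the plane, even if $\omega$ is a periodic array of discs. We answer the following questions.
\begin{enumerate}[label=\alph*)]
\item Does the two-dimensional theory of \cite{BZ12,BBZ,LBM} survive when neither $\omega$ nor $V$ is periodic?
\item Is it enough that $V$ be bounded, as it is on $\T^2$?
\item On $\T^2$, is the cost controlled by $\|V\|_\infty$, and can the hypothesis $V\in L^2$ be relaxed in the Sobolev scale?
\end{enumerate}

\begin{defi}
A measurable set $\omega\subset\R^2$ is an \emph{$(r,R)$-network} if every disc of radius $R$ contains a disc of radius $r$ which is included in $\omega$. A \emph{strip} is the open region between two distinct parallel lines.
\end{defi}

Our positive answer to a) concerns the following class of potentials. It contains all bounded uniformly continuous functions; see Subsection~\ref{sub:ex} for other examples.

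\begin{assum}\label{ass}
The potential $V$ is bounded and real, and the quantity
\[
\varpi_V(\delta)=\sup_{|h|\le\delta}\int_{[0,2\pi]^2}\ \sup_{m\in2\pi\Z^2}|V(x+m+h)-V(x+m)|\,dx
\]
tends to zero as $\delta\to0$.
\end{assum}

We write $D=-i\nabla$, and $B_r(x)$ is the open disc of center $x$ and radius $r$. ``Periodic'' in $\R^2$ means $2\pi\Z^2$-periodic. Norms without subscript are $L^2$ norms. In one or two variables, $\kappa$ denotes a fixed smooth non-negative function of integral one supported in the open unit ball, and $\kappa_\delta$ is its $L^1$-normalized dilate to scale $\delta$.

\subsection{Main results}

\begin{theo}\label{thm:main}
Let $T,r,R,M>0$, and let $\varpi$ be a function with $\varpi(\delta)\to0$ as $\delta\to0$. There exists $C>0$ such that $\Obs(\omega,T)$ holds with cost $C$ for every $(r,R)$-network $\omega\subset\R^2$ and every real potential with $\|V\|_\infty\le M$ and $\varpi_V\le\varpi$.
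\end{theo}

Without Assumption~\ref{ass}, a geometric restriction appears. For periodic open sets we determine it exactly.

\begin{theo}[Arbitrary bounded potentials]\label{thm:per}
Let $\omega\subset\R^2$ be non-empty, open and periodic. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The complement of $\omega$ does not contain two non-parallel strips.
\item For all $T,M>0$, there exists $C$ such that $\Obs(\omega,T)$ holds in $\R^2$ with cost $C$ for every real $V\in L^\infty(\R^2)$ with $\|V\|_\infty\le M$.
\item For all $T,M>0$, there exists $C$ such that $\Obs(\omega,T)$ holds on $\T^2$ with cost $C$ for every real $V\in L^\infty(\T^2)$ with $\|V\|_\infty\le M$.
\item For every real $V\in C^\infty(\R^2)\cap L^\infty(\R^2)$, the set $\omega$ observes \eqref{eq:S} in some time.
\end{enumerate}
\end{theo}

When (i) fails, more can be said.

\begin{theo}[Failure of observability]\label{thm:neg}
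Let $\omega$ be a non-empty periodic open set whose complement contains two non-parallel strips.
\begin{enumerate}[label=(\roman*)]
\item There is a real $V\in C^\infty(\R^2)\cap L^\infty(\R^2)$ such that the inequality
\[
\|u_0\|_{H^{-s}}^2\le C\int_0^T\|e^{-itH_V}u_0\|^2_{L^2(\omega)}\,dt,\qquad u_0\in L^2(\R^2),
\]
is false for every choice of $s\ge0$, $T>0$ and $C>0$.
\item There is a real $V\in\bigcap_{s>0}H^{-s}(\T^2)$ such that $\Obs(\omega,T)$ fails on $\T^2$ for every $T>0$. Here $H_V$ is defined as a form sum.
\end{enumerate}
\end{theo}

\subsection{Idea of proof and comments}

Our starting point is an idea of Prouff \cite{Pro}. If the Hessian of the Hamiltonian is bounded, a cut-off function mollified at a fixed scale keeps bounded derivatives when it is transported by the flow, however large the energy. Egorov's theorem can then be used in the whole phase space, and observability is decided along trajectories that go to infinity. In \cite{Pro} the conclusion comes from the G\aa rding inequality, which requires these trajectories to spend a positive time in $\omega$.

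A network may be avoided by many lines, so we use the transport step differently. We transport both the cut-off and a mollification of the potential by the free flow, for which Egorov's theorem is exact. The uniform derivative bounds allow us to pass to the limit along a well-chosen sequence of trajectories. Unique continuation for the limit equation then takes the place of positivity.

\begin{itemize}[label=\textbullet]
\item The trajectories are selected by averaging over all Gaussian wave packets. This is in the spirit of the method of limit operators \cite{LS} and of an argument of Sj\"ostrand \cite{Sjo}.
\item The limit equation is one-dimensional, as in \cite{BZ12,AM}. In contrast with the torus, its potential depends on time, and the intervals on which the solution vanishes move in a merely measurable way. The solution is a priori only a distribution. We show that it vanishes on two fixed intervals during a short time, that it is square integrable between them, and that it is therefore zero.
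\item Theorem~\ref{thm:neg} rests on Bragg diffraction, treated by a multi-phase WKB expansion. Two beams of frequency $\lambda$ travel in crossing strips. On the intersection we place a bounded potential oscillating at the difference of their wave vectors. It couples the transverse profiles of the beams through an integral operator. Since this coupling is not local, it can cancel the spreading of compactly supported profiles.
\item Theorem~\ref{thm:main} is proved in dimension two only, and it says nothing about thick sets with empty interior. The proof of Theorem~\ref{thm:neg}~(i) applies without change to $\omega\times\R^{d-2}$ in any dimension $d\ge2$.
\end{itemize}

\subsection{Examples}\label{sub:ex}

Assumption~\ref{ass} is stable under sums and products. It holds for bounded uniformly continuous potentials. By continuity of translations in $L^1$, it also holds for periodic potentials in $L^\infty$, and for the alloy-type potentials
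\[
V(x)=\sum_{m\in2\pi\Z^2}v_m\,\varphi(x-m),
\]
where $(v_m)$ is any bounded real sequence and $\varphi\in L^\infty$ is real and compactly supported.

Let $\omega$ be the union of the discs $B_r(m)$, $m\in2\pi\Z^2$, with $r<\pi$. By Theorem~\ref{thm:main}, it observes \eqref{eq:S} in every time for all these potentials. Its complement contains a horizontal and a vertical strip, so some smooth bounded potential destroys observability. On the other hand, a periodic family of horizontal bands satisfies condition (i) of Theorem~\ref{thm:per}, although it does not satisfy the geometric control condition.

\subsection{Other applications}

For uniformly continuous weights, Theorem~\ref{thm:main} gives a characterization. The special case $V=0$ is the planar case of \cite[Question~1]{GK}.

\begin{coro}
Let $V$ satisfy Assumption~\ref{ass}, let $a\ge0$ be bounded and uniformly continuous on $\R^2$, and let $T>0$. An inequality $\|u_0\|^2\le C\int_0^T\|a^{1/2}e^{-itH_V}u_0\|^2dt$ holds for all $u_0\in L^2$ if and only if $\inf_x\int_{B_L(x)}a>0$ for some $L>0$.
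\end{coro}

\begin{proof}
If the infimum is positive, uniform continuity shows that $\{a>c\}$ is a network for some $c>0$. Otherwise, for every $L$, there are discs $B_L(x_0)$ on which $\sup a$ is arbitrarily small. Let $u_0$ be a normalized Gaussian centered at $x_0$. Conservation of energy bounds $\|\nabla u(t)\|$, and $\frac d{dt}\||x-x_0|u\|\le2\|\nabla u\|$. Hence the mass outside $B_L(x_0)$ is $O(L^{-2})$ on $[0,T]$, and the inequality fails.
\end{proof}

Our results also describe spectral windows at high energy. If $f$ lies in the range of $\one_{[E-\delta,E+\delta]}(H_V)$, then $\|e^{-itH_V}f-e^{-itE}f\|\le\delta|t|\,\|f\|$. In the setting of Theorem~\ref{thm:main}, there are therefore $\delta,c>0$ such that
\[
\|f\|_{L^2(\omega)}\ge c\|f\|\qquad\text{for all such $f$ and all }E\in\R .
\]
The general estimate of \cite{NTTV}, recalled in \eqref{eq:spec}, has a constant $e^{-C\sqrt E}$. For the potential of Theorem~\ref{thm:neg}~(i), no negative power of $E$ can replace this constant, however small $\delta$ is. This follows by projecting the quasimodes \eqref{eq:qm} onto the window.

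\subsection{Plan of the article}

Section~\ref{sec:1d} studies the one-dimensional equation that appears in the limit. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:per} contains the positive part of Theorem~\ref{thm:per}, and Section~\ref{sec:neg} contains the counterexamples. The appendices deal with low frequencies and with a periodic Strichartz estimate.

\section{Study of the one-dimensional equation}\label{sec:1d}

In this section $P=i\partial_t+\partial_y^2$ acts on functions of $(t,y)\in\R\times\R$. They may take values in a separable Hilbert space, whose norm is written $|\cdot|$. In the two lemmas it suffices to treat scalar functions, by expanding in an orthonormal basis.

\subsection{Two a priori estimates}

\begin{lemm}[Gain of one derivative]\label{lem:gain}
Let $J$ be a closed interval of length $\ell$. Let $z$ be a compactly supported distribution with $Pz=g_0+\partial_yg_1$, where $g_0,g_1\in L^2$. Assume that $z,g_0,g_1$ are supported in $\R\times J$. Then $z\in L^2$ and
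\[
\|z\|\le\ell^2\|g_0\|+\ell\|g_1\|.
\]
\end{lemm}

\begin{proof}
Mollification changes $\ell$ arbitrarily little, so we may assume that all the functions are smooth. A Fourier transform in $t$ gives $\hat z''-\tau\hat z=\hat g_0+\hat g_1'$. It suffices to prove the estimate in $L^2(J)$ for each $\tau\in\R$.

If $\tau\ge0$, integration by parts gives $\|\hat z'\|^2\le\|\hat g_0\|\|\hat z\|+\|\hat g_1\|\|\hat z'\|$, and we conclude with $\|\hat z\|\le\ell\|\hat z'\|$. If $\tau=-\sigma^2<0$, then
\[
\hat z(y)=\int_{-\infty}^y\Big(\frac{\sin\sigma(y-y')}{\sigma}\,\hat g_0(y')+\cos\sigma(y-y')\,\hat g_1(y')\Big)dy'.
\]
On $J\times J$ the two kernels are bounded by $\ell$ and $1$ respectively, which gives the result.
\end{proof}

The next estimate is of a classical type; see for instance \cite{EKPV}.

\begin{lemm}[Carleman estimate]\label{lem:carl}
Let $t_0\in\R$, $\Lambda>0$, $\mu\ge\sqrt\Lambda$ and $\phi=\mu\big(y^2-\Lambda(t-t_0)^2\big)$. If $z\in L^2$ has compact support in $\{y\ge1\}$ and $Pz\in L^2$, then
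\[
\mu^{3/2}\|e^\phi z\|\le\|e^\phi Pz\|.
\]
\end{lemm}

\begin{proof}
Suppose first that $z$ is smooth and set $f=e^\phi z$. We have $e^\phi Pe^{-\phi}=S+A$, where
\[
S=i\partial_t+\partial_y^2+4\mu^2y^2,\qquad A=-i\partial_t\phi-4\mu y\partial_y-2\mu .
\]
The operator $S$ is symmetric, $A$ is antisymmetric, and $[S,A]=-8\mu\partial_y^2+32\mu^3y^2-2\mu\Lambda$. Hence
\[
\|(S+A)f\|^2\ge\langle[S,A]f,f\rangle\ge\mu^3\|f\|^2
\]
whenever $f$ is supported in $\{y\ge1/2\}$. The general case follows by mollification.
\end{proof}

\subsection{Uniqueness}

Solutions with compact support in $y$ vanish; compare \cite{Zha}. We need a stable version of this fact, with errors of one derivative.

\begin{prop}\label{prop:compact}
Let $I$ be an open interval and $J$ a compact interval. Let $(w_n)$ be bounded in $L^2(I\times\R)$, with
\[
Pw_n=F_n+G_n^0+\partial_yG_n^1,\qquad|F_n|\le M|w_n|,\qquad\|G_n^0\|+\|G_n^1\|\to0 .
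\]
Assume that all these functions vanish for $y\notin J$. Then $w_n\to0$ in $L^2(I'\times\R)$ for every compact $I'\subset I$.
\end{prop}

\begin{proof}
After a translation, $J\subset[2,L-1]$ for some $L$. Fix $t_0\in I$, a small $\delta>0$, and $\psi\in C_c^\infty(I)$ equal to one for $|t-t_0|\le2\delta$. We use the weight $\phi$ of Lemma~\ref{lem:carl} with $\Lambda=L^2/\delta^2$. For $1\le y\le L$,
\begin{equation}\label{eq:weights}
\phi\ge-\mu L^2\quad\text{if }|t-t_0|\le\delta,\qquad\phi\le-3\mu L^2\quad\text{if }t\in\supp\psi'.
\end{equation}
Put $z=\psi w_n$. For $\eps\le1$, let $f_\eps$ denote the convolution of $f$ with $\kappa_\eps$ in the variable $y$. We have $f-f_\eps=\partial_y(k_\eps*f)$, where $k_\eps$ is supported in $[-\eps,\eps]$ and $\|k_\eps\|_{L^1}\le2\eps$. Applying this to $f=\psi F_n+i\psi'w_n$, we obtain from Lemma~\ref{lem:gain}
\begin{equation}\label{eq:tight}
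\|z-z_\eps\|\le C\eps+o(1)\qquad\text{as }n\to\infty .
\end{equation}
If $\eps$ is small enough in terms of $\mu$, then $\|e^\phi f_\eps\|\le2\|e^\phi f\|$ for all $f$ supported in $\R\times J$. For fixed $\mu$ and $\eps$, Lemma~\ref{lem:carl} therefore gives
\[
\mu^{3/2}\|e^\phi z_\eps\|\le2M\|e^\phi z\|+2\|e^\phi\psi'w_n\|+o(1).
\]
Take $\mu\ge\sqrt\Lambda$ with $\mu^{3/2}\ge2M+1$. By \eqref{eq:tight}, we get $\|e^\phi z\|\le2\|e^\phi\psi'w_n\|+C_\mu\eps+o(1)$. Then \eqref{eq:weights} yields
\[
\limsup_{n\to\infty}\|w_n\|_{L^2(|t-t_0|\le\delta)}\le Ce^{-2\mu L^2}+C_\mu'\eps .
\]
Let $\eps\to0$, then $\mu\to\infty$, and cover $I'$ by finitely many such intervals.
\end{proof}

\begin{prop}[Moving holes]\label{prop:holes}
Let $w,G\in L^2((0,T);H^{-1}_{\rm loc}(\R))$ be scalar, with $Pw=G$. Assume the following.
\begin{enumerate}[label=(\roman*)]
\item There are functions $W^j\in L^\infty((0,T);W^{1,\infty}(\R))$ with $|W^j|\le M$ such that $W^jw\to G$ in the sense of distributions.
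\item There are $\ell,L>0$ such that, for almost every $t$, each interval of length $L$ contains an open interval of length $\ell$ on which $w(t)$ vanishes.
\end{enumerate}
Then $w=0$.
\end{prop}

\begin{proof}
By the equation, $t\mapsto w(t)$ is continuous with values in $\mathcal D'(\R)$. Suppose $w\ne0$. There are then $N>0$, a function $\varphi\in C_c^\infty(-N,N)$ and a non-trivial compact interval $I_0\subset(0,T)$ such that $\langle w(t),\varphi\rangle\ne0$ for all $t\in I_0$.

\step{1}{Two holes stay fixed for a short time}
Consider the finitely many open intervals of length $\ell/2$, with endpoints in $\frac\ell2\Z$, that are contained in $[-N-L,-N]$ or in $[N,N+L]$. For such an interval $J_-$ on the left and $J_+$ on the right, the set
\[
\{t\in I_0:w(t)=0\text{ on }J_-\cup J_+\}
\]
is closed. By (ii), the union of these sets has full measure in $I_0$. Being closed, it equals $I_0$. As the sets are finitely many, one of them contains a non-empty open interval $I$.

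\step{2}{Regularity between the holes}
Let $\chi\in C_c^\infty(\R)$ be equal to one between $J_-$ and $J_+$, with $\supp\chi'\subset J_-\cup J_+$. On $I\times\R$, the distribution $z=\chi w$ solves $Pz=\chi G$. For $\psi\in C_c^\infty(I)$, the distribution $P(\psi z)=\psi\chi G+i\psi'z$ lies in $L^2(\R;H^{-1}(\R))$ and has compact support. It can thus be written $g_0+\partial_yg_1$ with $g_0,g_1\in L^2$ of compact support. By Lemma~\ref{lem:gain}, $\psi z\in L^2$. After shrinking $I$, we have $z\in L^2(I\times\R)$.

\step{3}{Conclusion}
Let $W$ be a weak-$*$ limit point of $(W^j)$ in $L^\infty$. By (i) and Step~2, $Pz=Wz$ with $|W|\le M$. Proposition~\ref{prop:compact}, applied to a constant sequence, gives $z=0$ on $I\times\R$. This contradicts the choice of $I_0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Transport along the free flow}

Let $z\in\R^2$ and $\eta\in\R^2\setminus\{0\}$. Put $\theta=\eta/|\eta|$, and let $\theta^\perp$ be its rotation by a right angle. We use coordinates $(s,y)$ attached to the free trajectory issued from $(z,\eta)$:
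\[
X_{z,\eta}(t,s,y)=z+2t\eta+s\theta+y\theta^\perp .
\]
For a function $f(t,x)$, set
\[
f^{z,\eta}(t,s,y)=e^{-i(\eta\cdot X_{z,\eta}-|\eta|^2t)}f(t,X_{z,\eta}).
\]
The exact Egorov theorem for the free flow takes here the form of Galilean covariance:
\begin{equation}\label{eq:gal}
(i\partial_t+\partial_s^2+\partial_y^2)f^{z,\eta}=\big((i\partial_t+\Delta)f\big)^{z,\eta},\qquad(bf)^{z,\eta}=(b\circ X_{z,\eta})\,f^{z,\eta}
\end{equation}
for every function $b=b(x)$. The derivatives of $b\circ X_{z,\eta}$ in $(s,y)$ are bounded by those of $b$, uniformly in $(z,\eta)$. Moreover,
\begin{equation}\label{eq:inv}
\partial_s(b\circ X_{z,\eta})=\frac1{2|\eta|}\,\partial_t(b\circ X_{z,\eta}).
\end{equation}

Let $\mathcal X$ be the Hilbert space of tempered distributions $f(s,y)$ such that
\[
\|f\|_{\mathcal X}=\big\|(1+s^2+y^2)^{-1}(1+\partial_s)^{-2}(1+\partial_y)^{-1}f\big\|<\infty .
\]
For every test function $\Phi$,
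\begin{equation}\label{eq:dual}
|\langle f,\Phi\rangle|\le\|f\|_{\mathcal X}\,\big\|(1+s^2+y^2)(1-\partial_s)^2(1-\partial_y)\Phi\big\|.
\end{equation}
Only one derivative is lost in $y$, which is what Lemma~\ref{lem:gain} can recover.

\begin{lemm}[Averaging over trajectories]\label{lem:avg}
There is an absolute constant $C$ such that, for each $t$,
\[
\iint\|f^{z,\eta}(t)\|_{\mathcal X}^2\,dz\,d\eta\le C\|f(t)\|^2 .
\]
\end{lemm}

\begin{proof}
Write $\langle\sigma\rangle=(1+|\sigma|^2)^{1/2}$. The weight $(1+s^2+y^2)^{-2}$ is integrable. Integrating in $z$ and using Plancherel's theorem, we find
\[
\int\|f^{z,\eta}(t)\|_{\mathcal X}^2\,dz=c\int\langle\xi\cdot\theta-|\eta|\rangle^{-4}\langle\xi\cdot\theta^\perp\rangle^{-2}|\hat f(t,\xi)|^2\,d\xi .
\]
In polar coordinates $\eta=\rho\theta$, the integral of the multiplier is
\[
\int_{\mathbf S^1}\int_0^\infty\langle\xi\cdot\theta-\rho\rangle^{-4}\langle\xi\cdot\theta^\perp\rangle^{-2}\rho\,d\rho\,d\theta
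\le C\langle\xi\rangle\int_{\mathbf S^1}\langle\xi\cdot\theta^\perp\rangle^{-2}d\theta\le C'.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose the theorem is false. There are then $(r,R)$-networks $\omega_n$, potentials with $\|V_n\|_\infty\le M$ and $\varpi_{V_n}\le\varpi$, solutions $u_n$ of \eqref{eq:S} with potential $V_n$, and numbers $\eps_n>0$ such that
\[
\|u_n(0)\|=1,\qquad\int_0^T\|u_n(t)\|^2_{L^2(\omega_n)}dt\le\eps_n^2\to0 .
\]

\step{1}{Mollifying the set and the potential}
Let $a_n$ be the convolution of $\kappa_{r/4}$ with the indicator function of $\{x:B_{r/4}(x)\subset\omega_n\}$. Then $0\le a_n\le\one_{\omega_n}$, and each derivative of $a_n$ is bounded uniformly in $n$. If $B_r(x)\subset\omega_n$, then $a_n=1$ on $B_{r/2}(x)$. Hence
\begin{equation}\label{eq:thick}
\int_Ba_n\ge\frac{\pi r^2}4\qquad\text{for every disc $B$ of radius }R.
\end{equation}

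The difference $|V_n-\kappa_\delta*V_n|$ is bounded by the periodic function
\[
b(x)=\int\kappa_\delta(h)\sup_{m\in2\pi\Z^2}|V_n(x+m-h)-V_n(x+m)|\,dh .
\]
We have $b\le2M$ and $\|b\|_{L^1(\T^2)}\le\varpi(\delta)$, so $\|b\|_{L^4(\T^2)}^4\le(2M)^3\varpi(\delta)$. By Lemma~\ref{lem:stri}, there are scales $\delta_j$, independent of $n$, such that $V_n^j=\kappa_{\delta_j}*V_n$ satisfies
\begin{equation}\label{eq:approx}
\|(V_n-V_n^j)u_n\|_{L^2((0,T)\times\R^2)}\le2^{-j},\qquad j\ge1.
\end{equation}
Also $|V_n^j|\le M$, and for fixed $j$ each derivative of $V_n^j$ is bounded uniformly in $n$.

\step{2}{Choice of a trajectory}
Write $|||f|||$ for the norm of $L^2((0,T);\mathcal X)$, and set
\begin{multline*}
\mathcal N_n(z,\eta)=|||u_n^{z,\eta}|||^2+|||(V_nu_n)^{z,\eta}|||^2+\eps_n^{-2}|||(a_nu_n)^{z,\eta}|||^2\\
+\sum_{j\ge1}2^j\,|||((V_n-V_n^j)u_n)^{z,\eta}|||^2 .
\end{multline*}
By Lemma~\ref{lem:avg} and \eqref{eq:approx}, the integrals $\iint\mathcal N_n\,dz\,d\eta$ are bounded.

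Let $g(s,y)=e^{-(s^2+y^2)/2}$ and $\gamma_n(z,\eta)=\langle u_n^{z,\eta}(0),g\rangle$. Plancherel's theorem gives
\[
\int|\gamma_n(z,\eta)|^2dz=c\int e^{-|\xi-\eta|^2}|\hat u_n(0,\xi)|^2d\xi .
\]
Thus $\iint|\gamma_n|^2$ is a positive constant $c_0$. By Proposition~\ref{prop:low}, the contribution of any bounded set of $\eta$ tends to zero. There is therefore a sequence $K_n\to\infty$ such that $\iint_{|\eta|\ge K_n}|\gamma_n|^2\ge c_0/2$ for large $n$. Comparing the two integrals, we find points $(z_n,\eta_n)$ with
\[
|\eta_n|\to\infty,\qquad\gamma_n(z_n,\eta_n)\ne0,\qquad\mathcal N_n(z_n,\eta_n)\le C|\gamma_n(z_n,\eta_n)|^2 .
\]
Let $v_n$ and $F_n$ be the quotients of $u_n^{z_n,\eta_n}$ and $(V_nu_n)^{z_n,\eta_n}$ by $\gamma_n(z_n,\eta_n)$. Put $\alpha_n=a_n\circ X_{z_n,\eta_n}$ and $W_n^j=V_n^j\circ X_{z_n,\eta_n}$. By \eqref{eq:gal},
\begin{gather}
(i\partial_t+\partial_s^2+\partial_y^2)v_n=F_n,\qquad\langle v_n(0),g\rangle=1,\label{eq:vn}\\
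|||v_n|||+|||F_n|||\le C,\qquad|||\alpha_nv_n|||\le C\eps_n,\qquad|||F_n-W_n^jv_n|||\le C2^{-j/2}.\label{eq:vnb}
\end{gather}

\step{3}{Passing to the limit}
Along a subsequence, $v_n\to v$ and $F_n\to F$ weakly in $L^2((0,T);\mathcal X)$. We may also assume that $\alpha_n\to\alpha$, and $W_n^j\to W^j$ for each $j$, weakly-$*$ in $L^\infty$. These limits have bounded derivatives of every order in $(s,y)$, and $|W^j|\le M$. By \eqref{eq:inv} and $|\eta_n|\to\infty$, they do not depend on $s$.

By \eqref{eq:dual} and \eqref{eq:vn}, the sequence $v_n$ is bounded in $L^2((0,T);H^{-3}_{\rm loc})$ and $\partial_tv_n$ is bounded in $L^2((0,T);H^{-5}_{\rm loc})$. The Aubin--Lions lemma shows that $v_n\to v$ strongly in $L^2((0,T);H^{-4}_{\rm loc})$. For a test function $\Phi(t,s,y)$, the products $\alpha_n\Phi$ and $W_n^j\Phi$ converge weakly in $L^2((0,T);H^4)$ and have a fixed compact support. We can therefore pass to the limit in \eqref{eq:vnb}:
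\begin{equation}\label{eq:lim}
\alpha v=0,\qquad|||F-W^jv|||\le C2^{-j/2}.
\end{equation}

\step{4}{Reduction to one dimension}
Let $\chi_t=e^{it\partial_s^2}(e^{-s^2/2})$, and define
\[
w(t,y)=\int v(t,s,y)\overline{\chi_t(s)}\,ds,\qquad G(t,y)=\int F(t,s,y)\overline{\chi_t(s)}\,ds,
\]
where the integrals are understood as pairings. Define $w_n$ and $G_n$ in the same way from $v_n$ and $F_n$. By \eqref{eq:dual}, $w$ and $G$ belong to $L^2((0,T);H^{-1}_{\rm loc}(\R))$. By \eqref{eq:vn}, $Pw_n=G_n$ and $Pw=G$. Since $\alpha$ and $W^j$ do not depend on $s$, \eqref{eq:lim} gives $\alpha w=0$ and $W^jw\to G$.

Let $\varphi(y)=e^{-y^2/2}$. By \eqref{eq:dual} and the equation, the functions $t\mapsto\langle w_n(t),\varphi\rangle$ are bounded in $H^1(0,T)$. They thus converge uniformly to $\langle w(t),\varphi\rangle$. They equal one at $t=0$, so $w\ne0$.

\step{5}{The limit has holes}
The lower bound \eqref{eq:thick} passes to the weak limit. Apply it to discs with rational centers and use the continuity of $\alpha(t,\cdot)$. We find that, for almost every $t$, each closed interval of length $2R$ contains a point where $\alpha(t,\cdot)\ge r^2/(4R^2)$. As $\partial_y\alpha$ is bounded, $\alpha(t,\cdot)$ is positive on an interval of fixed length around this point. On that interval $w(t)=0$, because $\alpha(t,\cdot)$ is smooth and $\alpha w=0$.

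Both hypotheses of Proposition~\ref{prop:holes} are satisfied, so $w=0$. This contradicts Step~4. \qed

\section{Proofs of observability results from periodic sets}\label{sec:per}

We prove here that (i) implies (ii) and that (ii) implies (iii) in Theorem~\ref{thm:per}. It is clear that (ii) implies (iv). The decomposition along rational directions used below goes back to \cite{BZ12,AM}. The potential is treated as a source term until the last step.

\subsection{Proof that (i) implies (ii)}

Choose a smooth periodic function $a$ with $0\le a\le1$ and $\{a>0\}=\omega$, and let $\hat a(\nu)$, $\nu\in\Z^2$, be its Fourier coefficients. Let $\mathcal P$ be a set of representatives of the primitive vectors of $\Z^2$ modulo sign. For $k\in\mathcal P$, the average of $a$ along the lines orthogonal to $k$ is
\[
a_k(x)=\sum_{j\in\Z}\hat a(jk)e^{ijk\cdot x}\ge0 .
\]
We regard it as a function of $y=k\cdot x/|k|$. The set $U_k=\{y:a_k>0\}$ is non-empty, open and $2\pi/|k|$-periodic. It consists of the lines orthogonal to $k$ that meet $\omega$. By (i), there is $k_0\in\mathcal P$ such that $U_k$ is dense for every $k\ne k_0$.

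Suppose that (ii) fails. There are then real potentials with $\|V_n\|_\infty\le M$, and corresponding solutions with $\|u_n(0)\|=1$, such that $\int_0^T\|u_n\|^2_{L^2(\omega)}dt\to0$. Since $\omega$ is a network, Proposition~\ref{prop:low} provides a sequence $K_n\to\infty$ with
\begin{equation}\label{eq:Kn}
\sup_t\|\one_{|D|\le K_n^2}u_n(t)\|\to0 .
\end{equation}
Set $u_{n,k}=\one_{|k\cdot D|\le K_n}u_n$ and $Q(b,f)=\int_0^T\langle bf(t),f(t)\rangle\,dt$.

\step{1}{Averaging along the flow}
Let $\nu=jk$ with $k\in\mathcal P$ and $j\ne0$. We claim that
\begin{equation}\label{eq:osc}
Q(e^{i\nu\cdot x},u_n)-Q(e^{i\nu\cdot x},u_{n,k})\to0 .
\end{equation}
Put $c(t)=e^{-it\Delta}u_n(t)$, so that $\|c\|=1$ and $\|\partial_tc\|\le M$. Up to a constant factor, the left-hand side of \eqref{eq:osc} is
\[
\int_0^T\int e^{it(2\nu\cdot\xi+|\nu|^2)}\,\hat c(t,\xi)\,\overline{\hat c(t,\xi+\nu)}\,d\xi\,dt,
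\]
where $\xi$ ranges over the set on which $|k\cdot\xi|>K_n$ or $|k\cdot(\xi+\nu)|>K_n$. On this set $|2\nu\cdot\xi+|\nu|^2|\ge2K_n-|\nu|^2$. An integration by parts in $t$ and the Cauchy--Schwarz inequality show that the integral is $O(1/K_n)$.

\step{2}{Separation of the directions}
For $N\ge1$, let $\mathcal P_N=\{k\in\mathcal P:|k|\le N\}$ and
\[
\beta_{n,N}=Q(1,u_n)-\sum_{k\in\mathcal P_N}Q(1,u_{n,k}).
\]
For $k\ne k'$ and large $n$, the bands $|k\cdot\xi|\le K_n$ and $|k'\cdot\xi|\le K_n$ intersect inside $\{|\xi|\le K_n^2\}$. By \eqref{eq:Kn}, $\liminf_n\beta_{n,N}\ge0$. Expanding $a$ in its absolutely convergent Fourier series and using \eqref{eq:osc}, we obtain
\[
\limsup_{n\to\infty}\Big|Q(a,u_n)-\hat a(0)\beta_{n,N}-\sum_{k\in\mathcal P_N}Q(a_k,u_{n,k})\Big|\le T\sum_{|\nu|>N}|\hat a(\nu)|.
\]
Here $Q(a,u_n)\to0$, $\hat a(0)>0$, and each $Q(a_k,u_{n,k})$ is non-negative. Letting $N\to\infty$ gives
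\begin{equation}\label{eq:sep}
Q(a_k,u_{n,k})\to0\quad\text{for each }k\in\mathcal P,\qquad\lim_{N\to\infty}\limsup_{n\to\infty}|\beta_{n,N}|=0 .
\end{equation}

\step{3}{Directions without a strip}
Let $k\ne k_0$. Use orthonormal coordinates $(s,y)$ with $y=k\cdot x/|k|$. We view $w=e^{-it\partial_s^2}u_{n,k}$ as a function of $(t,y)$ with values in $L^2(\R_s)$. It satisfies $\|w(t)\|\le1$ and $\|Pw(t)\|\le M$.

Let $\delta>0$. Since $U_k$ is dense, it contains a periodic increasing sequence $(y_l)_{l\in\Z}$ with $y_{l+1}-y_l\le\delta$. For small $h>0$, the intervals $[y_l-h,y_l+h]$ are disjoint and their union $U'$ lies in $U_k$. By \eqref{eq:sep}, $w\to0$ in $L^2((0,T)\times U')$.

Choose $\chi_l\in C_c^\infty(y_l,y_{l+1})$ with $0\le\chi_l\le1$, equal to one on $[y_l+h,y_{l+1}-h]$, and with derivatives bounded uniformly in $l$. For $\psi\in C_c^\infty(0,T)$,
\begin{equation}\label{eq:cut}
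P(\psi\chi_lw)=\chi_l(\psi Pw+i\psi'w)-\psi\chi_l''w+2\partial_y(\psi\chi_l'w).
\end{equation}
We apply Lemma~\ref{lem:gain} for each $l$ and sum the squares. The derivatives of $\chi_l$ are supported in $U'$, so $\limsup_n\|\psi w\|\le C_\psi\delta^2$, with $C_\psi$ independent of $\delta$. As $\delta$ and $\psi$ are arbitrary and $\|w(t)\|\le1$, we conclude that $Q(1,u_{n,k})\to0$.

\step{4}{The remaining direction}
By Step~3 and the second part of \eqref{eq:sep}, $Q(1,u_n-u_{n,k_0})\to0$. The first part of \eqref{eq:sep} then gives $Q(a_{k_0},u_n)\to0$.

In the coordinates associated with $k_0$, let now $w=e^{-it\partial_s^2}u_n$. Since $e^{-it\partial_s^2}$ is unitary on $L^2(\R_s)$, we have $|Pw(t,y)|\le M|w(t,y)|$. Put $\tau=2\pi/|k_0|$. Choose $y_0\in U_{k_0}$ and $h<\tau/2$ with $[y_0-h,y_0+h]\subset U_{k_0}$, and let $\chi\in C_c^\infty(y_0,y_0+\tau)$ be equal to one on $[y_0+h,y_0+\tau-h]$. The function
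\[
z_n(t,y)=\big(\chi(y)\,w(t,y+l\tau)\big)_{l\in\Z}
\]
takes values in $\ell^2(\Z;L^2(\R_s))$. The computation \eqref{eq:cut}, without the factor $\psi$, shows that it satisfies the hypotheses of Proposition~\ref{prop:compact}. Hence $z_n\to0$ locally in time. Together with $Q(a_{k_0},u_n)\to0$, this gives $u_n\to0$ in $L^2((T/3,2T/3)\times\R^2)$. This contradicts $\|u_n(t)\|=1$. \qed

\subsection{Proof that (ii) implies (iii)}

Let $V\in L^\infty(\T^2)$, and let $u$ be a solution on $\T^2$ with $u_0\in H^2$. Lift it to $\R^2$ and put $\chi_L=\chi(\cdot/L)$, where $\chi\in C_c^\infty(\R^2)$ is not zero. For every periodic function $f\in L^2(\T^2)$,
\begin{equation}\label{eq:unfold}
L^{-1}\|\chi_Lf\|_{L^2(\R^2)}\to c_\chi\|f\|_{L^2(\T^2)}\qquad\text{as }L\to\infty,
\end{equation}
with $c_\chi>0$. The function $L^{-1}\chi_Lu$ solves \eqref{eq:S} up to the source $L^{-1}[\Delta,\chi_L]u$, whose norm is $O(1/L)$. We apply (ii) to the datum $L^{-1}\chi_Lu_0$, use Duhamel's formula, and let $L\to\infty$. This gives the inequality on $\T^2$ with the same cost. It extends to $u_0\in L^2$ by density. \qed

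\section{Proofs of non-observability results}\label{sec:neg}

Throughout this section, $\omega$ is a non-empty periodic open set whose complement contains two non-parallel strips.

\subsection{Quasimodes supported in two strips}

\begin{prop}\label{prop:quasi}
Let $V_0\in C^\infty(\T^2)$ be real. There exists $M>0$ such that, for every integer $N\ge1$ and every $\eps>0$, one can find a real $V_1\in C^\infty(\T^2)$, a number $E\ge N$ and $u\in C^\infty(\T^2)$ with
\begin{gather*}
\|V_1\|_\infty\le M,\qquad\|V_1\|_{H^{-1/N}}\le\eps,\\
\|u\|=1,\qquad u=0\text{ on }\omega,\qquad\|(-\Delta+V_0+V_1-E)u\|\le E^{-N}.
\end{gather*}
\end{prop}

\begin{proof}
Brackets $\langle\cdot\rangle$ denote mean values on $\T^2$.

\step{1}{The two beams}
A line of irrational slope is dense in $\T^2$, so both strips have rational directions. There are thus non-parallel primitive vectors $k_0,k_1\in\Z^2$ and non-trivial closed arcs $I_0,I_1\subset\R/2\pi\Z$ such that the sets $S_j=\{x\in\T^2:k_j\cdot x\in I_j\}$ are disjoint from $\omega$. Choose real smooth functions $\varphi_j$ of $k_j\cdot x$, supported in $S_j$, with
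\[
\langle\varphi_0^2\rangle=1,\qquad\langle\varphi_1^2\rangle=2 .
\]
Let $p_j=k_j^\perp\in\Z^2$, and let
\[
\mathcal M_jf(x)=\frac1{2\pi}\int_0^{2\pi}f(x+\tau p_j)\,d\tau .
\]
This is a function of $k_j\cdot x$, and it is supported in $S_j$ if $f$ is. Since $k_0\cdot p_1$ and $k_1\cdot p_0$ are non-zero integers, $\mathcal M_1f=\langle f\rangle$ when $f$ is a function of $k_0\cdot x$, and $\mathcal M_0f=\langle f\rangle$ when $f$ is a function of $k_1\cdot x$.

By Dirichlet's theorem, there is a sequence of pairs of integers $n_0,n_1\to+\infty$ such that $\big|n_0|p_0|-n_1|p_1|\big|=O(1/n_0)$. All asymptotic statements below are taken along this sequence. Put
\[
\xi_0=n_0p_0,\quad\xi_1=n_1p_1,\quad\lambda=|\xi_0|,\quad\zeta=\xi_1-\xi_0,\quad\xi_j=\xi_0+j\zeta\quad(j\in\Z).
\]
Then $|\xi_1|^2=\lambda^2+O(1)$. Since $p_0$ and $p_1$ are not parallel, $|\zeta|$ is comparable to $\lambda$. For each fixed $j$,
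\begin{equation}\label{eq:carriers}
|\xi_j|^2=\lambda^2+j(j-1)|\zeta|^2+O(1).
\end{equation}
So $\xi_0$ and $\xi_1$ are the only resonant frequencies among the $\xi_j$.

\step{2}{The induction hypothesis}
Let $\mathcal A_m$ be the class of sums $f=\sum_jf_je^{i\xi_j\cdot x}$, over a finite set of $j$ independent of $\lambda$, whose amplitudes have the following properties. They are $O(\lambda^{-m})$ in $C^\infty(\T^2)$. For $j=0,1$, the amplitude $f_j$ is supported in $S_j$. All the other amplitudes are supported in $S_0\cap S_1$. Set
\[
u^0=\varphi_0e^{i\xi_0\cdot x}+\varphi_1e^{i\xi_1\cdot x}.
\]
We construct, for each $m\ge0$,
\begin{itemize}[label=\textbullet]
\item a function $u\in u^0+\mathcal A_1$,
\item a real number $E=\lambda^2+O(1)$,
\item a complex function $W$, supported in $S_0\cap S_1$ and bounded in $C^\infty(\T^2)$,
\end{itemize}
such that, with $V_1=2\operatorname{Re}(We^{i\zeta\cdot x})$,
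\begin{equation}\label{eq:res}
\mathcal R:=(-\Delta+V_0+V_1-E)u\in\mathcal A_m .
\end{equation}
Multiplication by $V_0$ or by such a $V_1$ preserves each class $\mathcal A_m$. For $m=0$ we take $u=u^0$, $E=\lambda^2$ and $W=0$. This works because $\xi_j\cdot\nabla\varphi_j=0$ for $j=0,1$. Assume now that \eqref{eq:res} holds at order $m$, and let $\mathcal R_j$ be the amplitudes of $\mathcal R$.

\step{3}{Cancelling the resonant averages}
For $j=0,1$, put $r_j=\mathcal M_j\mathcal R_j$ and $A_j=\langle r_j\varphi_j\rangle$. These are $O(\lambda^{-m})$. The operator in \eqref{eq:res} is symmetric, so $\langle\mathcal R\bar u\rangle$ is real. Moreover $\langle\mathcal R\bar u\rangle=A_0+A_1+O(\lambda^{-m-1})$, because $u-u^0\in\mathcal A_1$ and the terms carrying a non-zero multiple of $\zeta$ can be integrated by parts. Define real numbers $e$ and $\gamma$ by
\[
e+2i\gamma=A_1-\overline{A_0}.
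\]
Then $e=O(\lambda^{-m})$ and $\gamma=\frac12\operatorname{Im}(A_0+A_1)=O(\lambda^{-m-1})$. The functions
\[
q_0=e\varphi_0-r_0,\qquad q_1=(e+i\gamma)\varphi_1-r_1
\]
satisfy $\langle q_1\varphi_1\rangle=e-\overline{A_0}=\overline{\langle q_0\varphi_0\rangle}$. Call this number $c$, and set
\[
W'=q_1\varphi_0+\tfrac12\varphi_1(\overline{q_0}-c\varphi_0).
\]
This function is supported in $S_0\cap S_1$ and is $O(\lambda^{-m})$ in $C^\infty$. By the properties of $\mathcal M_j$,
\[
\mathcal M_1(W'\varphi_0)=q_1,\qquad\mathcal M_0(\overline{W'}\varphi_1)=q_0 .
\]
Replace $W$ by $W+W'$ and $E$ by $E+e$. The residual stays in $\mathcal A_m$. Up to terms of order $\lambda^{-m-1}$, its amplitudes of index $1$ and $0$ become
\[
\mathcal R_1+W'\varphi_0-e\varphi_1\qquad\text{and}\qquad\mathcal R_0+\overline{W'}\varphi_1-e\varphi_0 .
\]
Their averages under $\mathcal M_1$ and $\mathcal M_0$ are $i\gamma\varphi_1$ and $0$ respectively. Still writing $\mathcal R$ for the new residual, we have thus arranged that
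\begin{equation}\label{eq:means}
\mathcal M_j\mathcal R_j=O(\lambda^{-m-1})\quad\text{in }C^\infty,\qquad j=0,1.
\end{equation}

\step{4}{Correcting the amplitudes}
We use the identity
\[
(-\Delta-E)(h_je^{i\xi_j\cdot x})=e^{i\xi_j\cdot x}\big(|\xi_j|^2-E-2i\xi_j\cdot\nabla-\Delta\big)h_j .
\]
For $j=0,1$, let
\[
h_j(x)=\frac1{4\pi i\,n_j}\int_0^{2\pi}\tau\,\mathcal R_j(x+\tau p_j)\,d\tau .
\]
It is supported in $S_j$, it is $O(\lambda^{-m-1})$, and $2i\xi_j\cdot\nabla h_j=\mathcal R_j-\mathcal M_j\mathcal R_j$. For the other indices, let $h_j=-\mathcal R_j/(|\xi_j|^2-E)$, which is $O(\lambda^{-m-2})$ by \eqref{eq:carriers}. Then $h=\sum_jh_je^{i\xi_j\cdot x}$ belongs to $\mathcal A_{m+1}$. By \eqref{eq:means},
\[
\mathcal R+(-\Delta+V_0+V_1-E)h\in\mathcal A_{m+1}.
\]
Replacing $u$ by $u+h$ completes the induction.

\step{5}{Conclusion}
After the first iteration, $W$ changes only by $O(1/\lambda)$. There is therefore a constant $M$, independent of $m$, such that $\|V_1\|_\infty\le M$ when $\lambda$ is large in terms of $m$. Since $W$ is bounded in $C^\infty$, we have $\|V_1\|_{H^{-1/N}}\to0$ as $\lambda\to\infty$. Finally, $u$ is supported in $S_0\cup S_1$ and $\langle|u|^2\rangle\to3$. It remains to take $m=2N+1$, to choose $\lambda$ large, and to normalize $u$.
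\end{proof}

If $\|(H-E)u\|\le\delta$ for a self-adjoint $H$, and $u$ vanishes on $\omega$, then Duhamel's formula gives
\begin{equation}\label{eq:duh}
\|e^{-itH}u\|_{L^2(\omega)}\le|t|\,\delta .
\end{equation}
Proposition~\ref{prop:quasi} with $V_0=0$ thus shows that condition (iii) of Theorem~\ref{thm:per} fails. The failure of condition (iv) follows from Theorem~\ref{thm:neg}~(i), whose proof below therefore completes that of Theorem~\ref{thm:per}.

\subsection{Proof of Theorem~\ref{thm:neg}}

\emph{Part (i).} For each $N\ge1$, let $(V_N,E_N,u_N)$ be given by Proposition~\ref{prop:quasi} with $V_0=0$, and lift these functions to $\R^2$. Let $\chi\in C_c^\infty(B_1(0))$ be non-zero. Let $\tilde\chi\in C_c^\infty(B_2(0))$ satisfy $0\le\tilde\chi\le1$ and $\tilde\chi=1$ on $B_1(0)$. Given radii $L_N$, choose points $x_N\in2\pi\Z^2$ such that the discs $B_{2L_N}(x_N)$ are disjoint and form a locally finite family. Set
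\[
V=\sum_N\tilde\chi\Big(\frac{x-x_N}{L_N}\Big)V_N,\qquad f_N=c_N\,\chi\Big(\frac{x-x_N}{L_N}\Big)u_N,
\]
where $c_N$ normalizes $f_N$ in $L^2(\R^2)$. The potential $V$ is smooth, real and bounded by $M$. By \eqref{eq:unfold}, if each $L_N$ is large enough, then
\begin{equation}\label{eq:qm}
\|f_N\|=1,\qquad f_N=0\text{ on }\omega,\qquad\|(H_V-E_N)f_N\|\le2E_N^{-N}.
\end{equation}
It follows that $\|f_N\|_{H^1}\le CE_N^{1/2}$. By interpolation, $\|f_N\|_{H^{-s}}\ge c_sE_N^{-s/2}$. On the other hand, by \eqref{eq:duh}, the observation of $f_N$ on $(0,T)\times\omega$ is at most $4T^3E_N^{-2N}$. Letting $N\to\infty$ proves (i).

\medskip\noindent
\emph{Part (ii).} On $\T^2$, multiplication maps $H^{3/4}\times H^{3/4}$ continuously into $H^{1/2}$. A real $V\in H^{-1/2}$ is thus form-bounded with respect to $-\Delta$ with relative bound zero, and $H_V$ is well defined. Convergence of potentials in $H^{-1/2}$ implies norm resolvent convergence. It therefore implies strong convergence of the propagators, locally uniformly in time \cite{RS}.

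We define $V_N$, $E_N$, $u_N$ and $\delta_N>0$ by induction on $N\ge2$. Apply Proposition~\ref{prop:quasi} with
\[
V_0=\sum_{2\le N'<N}V_{N'},\qquad\eps=2^{-N}\min(1,\delta_2,\dots,\delta_{N-1}),
\]
and call the resulting triple $(V_N,E_N,u_N)$. Put $V_{\le N}=V_0+V_N$. Then choose $\delta_N$ so small that every real $V$ with $\|V-V_{\le N}\|_{H^{-1/2}}\le\delta_N$ satisfies
\[
\sup_{|t|\le N}\big\|e^{-itH_V}u_N-e^{-itH_{V_{\le N}}}u_N\big\|\le1/N .
\]
The series $V=\sum_NV_N$ converges in $H^{-s}$ for every $s>0$, and $\|V-V_{\le N}\|_{H^{-1/2}}\le\delta_N$ for every $N$. By \eqref{eq:duh},
\[
\|e^{-itH_V}u_N\|_{L^2(\omega)}\le\frac1N+|t|E_N^{-N}\qquad\text{for }|t|\le N .
\]
As $\|u_N\|=1$, observability fails in every time. \qed

\appendix

\section{Reduction to high frequencies}

We use the spectral inequality of Naki\'c, T\"aufer, Tautenhahn and Veseli\'c \cite{NTTV} in the following form. Given $r,R,M>0$, there exists $C$ such that, for every $(r,R)$-network $\omega$, every real $V$ with $\|V\|_\infty\le M$, and every $E\ge0$,
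\begin{equation}\label{eq:spec}
\|f\|\le Ce^{C\sqrt E}\|f\|_{L^2(\omega)}\qquad\text{for all }f\in\operatorname{Ran}\one_{(-\infty,E]}(H_V).
\end{equation}
It applies because each square of a grid of side $2R$ contains a disc of radius $r$ included in $\omega$. We combine it with the holomorphic extension of solutions in time, a device also used in \cite{BZhu}.

\begin{prop}\label{prop:low}
Let $\omega_n$ be $(r,R)$-networks, and let $V_n$ be real potentials with $\|V_n\|_\infty\le M$. Let $u_n$ solve \eqref{eq:S} with potential $V_n$ and $\|u_n(0)\|=1$. If $\int_0^T\|u_n\|^2_{L^2(\omega_n)}dt\to0$, then
\[
\sup_{t\in\R}\|\one_{|D|\le K}u_n(t)\|\to0\qquad\text{for every }K>0.
\]
\end{prop}

\begin{proof}
Adding $M$ to $V_n$ only changes the phase of $u_n$. We may thus assume $0\le V_n\le2M$, so that $H_n=H_{V_n}\ge0$. The $L^2$-valued function $g_n(z)=\one_{\omega_n}e^{-izH_n}u_n(0)$ is holomorphic for $\operatorname{Im}z<0$, continuous up to the real axis, and bounded by one. So $\log\|g_n\|$ is subharmonic and non-positive.

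Let $p(t)=\pi^{-1}(1+t^2)^{-1}$ and $\vartheta=\int_0^Tp$. The Poisson inequality, followed by Jensen's inequality, gives
\[
\log\|g_n(-i)\|\le\int_0^Tp(t)\log\|g_n(t)\|\,dt\le\frac\vartheta2\log\Big(\frac1\vartheta\int_0^Tp(t)\|g_n(t)\|^2dt\Big).
\]
Hence $f_n=e^{-H_n}u_n(0)$ tends to zero in $L^2(\omega_n)$. Since $\|\one_{(E,\infty)}(H_n)f_n\|\le e^{-E}$, the inequality \eqref{eq:spec} yields
\[
\limsup_{n\to\infty}\|f_n\|\le\big(1+Ce^{C\sqrt E}\big)e^{-E}\qquad\text{for every }E\ge0,
\]
and therefore $\|f_n\|\to0$. Finally, $\|H_n\one_{|D|\le K}\|\le K^2+2M$ in operator norm. For every $E>0$ and every $t$, it follows that
\[
\|\one_{|D|\le K}u_n(t)\|\le e^E\|f_n\|+\frac{K^2+2M}E .
\]
Let $n\to\infty$ and then $E\to\infty$.
\end{proof}

\section{A periodic Strichartz estimate}

The following estimate is essentially contained in \cite{BBZ,LBM} and rests on an argument of Zygmund \cite{Zyg}. We include a proof in the form we need.

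\begin{lemm}\label{lem:stri}
Let $T,M>0$. There exists $C$ such that, for every periodic function $b\in L^\infty(\R^2)$ and every real $V$ with $\|V\|_\infty\le M$,
\[
\|b\,e^{-itH_V}u_0\|_{L^2((0,T)\times\R^2)}\le C\|b\|_{L^4(\T^2)}\|u_0\|.
\]
\end{lemm}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to treat $V=0$ and $T=2\pi$. By the Floquet--Bloch decomposition, it suffices to prove the estimate on $[0,2\pi]^2$ for finite sums $f=\sum_{\xi\in\Z^2+\theta}c_\xi e^{i\xi\cdot x}$, uniformly in $\theta\in\R^2$.

For an integer $m\ge0$, let $\Gamma_m=\{\xi\in\Z^2+\theta:m\le|\xi|^2<m+1\}$. Fix $\nu\in\Z^2\setminus\{0\}$. If $\xi$ and $\xi+\nu$ belong to $\Gamma_m$, then $|2\nu\cdot\xi+|\nu|^2|<1$. Since $\nu\cdot\xi\in\nu\cdot\theta+\Z$, all such $\xi$ lie on a single line. A line meets the annulus $m\le|\xi|^2<m+1$ in at most two segments of length at most one. There are thus at most four such $\xi$. Expanding $|g|^2$ in Fourier series, we obtain $\|g\|_{L^4}\le C\|g\|$ whenever $g$ has its frequencies in $\Gamma_m$. By H\"older's inequality, $\|bg\|\le C\|b\|_{L^4}\|g\|$ for such $g$.

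Let $f_m$ be the part of $f$ with frequencies in $\Gamma_m$. Then
\[
e^{it\Delta}f=\sum_{l\ge0}\frac{(-it)^l}{l!}\sum_me^{-imt}(-\Delta-m)^lf_m .
\]
Since $\|(-\Delta-m)^lf_m\|\le\|f_m\|$, Parseval's identity in $t$ gives
\[
\|b\,e^{it\Delta}f\|_{L^2((0,2\pi)\times[0,2\pi]^2)}\le C\|b\|_{L^4}\sum_{l\ge0}\frac{(2\pi)^l}{l!}\Big(\sum_m\|f_m\|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
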